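\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\N}{\mathbf{N}}
\newcommand{\opi}{\overline{\pi}}
\title[Brin's presentations]{A short proof of Brin's presentations of
higher dimensional Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{brin:hd}, Brin defined a group \(2V\) of homeomorphisms of
the square of the Cantor set and showed that it is infinite and
simple. In \cite{brin:pres}, he proved that seventeen families of
relations present \(2V\), and extracted from them a presentation with
8 generators and 70 relations. Along the way he presented a monoid
\(\Pi\) and its group of fractions \(\widehat{2V}\).

This paper gives a short proof of these results. Theorems 1--5 below
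are the five theorems of \cite{brin:pres}, with the same numbers. The
only result we assume is the standard presentation of the finite
symmetric groups.

Most of \cite{brin:pres} is spent bringing a word in the generators of
\(2V\) to a normal form. This takes tables of interchange formulas, a
theory of labeled forests, a separate normalization of the trunk of a
tree, and lemmas from the study of a braided Thompson group. We use
none of these. We read the word as a path in a graph whose vertices
are ordered lists of rectangles and whose edges cut one rectangle or
exchange two. One induction (Lemma \ref{Front}) is the key to showing
that eight evident relations among these moves account for all closed
paths. Each of the eight has two readings, according to whether it
touches the last rectangle of the list, and the readings are Brin's
relations.

Several of the ingredients have appeared before. Belk \cite{belk}
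derives a presentation of Thompson's group \(V\) from a groupoid, and
Brothier \cite{brothier} treats forest-skein groups in a similar way.
The closest work is that of Mart\'{\i}nez-P\'erez, Matucci and
Nucinkis \cite{mmn}, who give a recipe for presenting a class of
groups that includes \(2V\). Our lists play the role of their ordered
bases, and the edges that we label by 1 come from their maximal tree.
They obtain their relations from the contractibility of the Stein
complex and Quillen's Theorem A. Hennig and Matucci \cite{hm} extend
Brin's normal form argument to all dimensions. Lemma \ref{Front} is a
version of a lemma in their Section 3, which they prove with labeled
forests and use to normalize forests. Our contribution is to prove
this lemma directly, and to show that it can replace both the normal
forms and the topology while giving exactly Brin's relations.

Finite presentability also follows from the topological proofs that
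\(2V\) has type \(F_\infty\) \cite{kmn,fmwz}, but these do not supply
the relations. The smaller presentations of Quick \cite{quick} are
deduced from those of \cite{hm}. An operadic counterpart of our Lemma
\ref{SameEnds} is proved homologically by Bremner and Dotsenko
\cite{bd}.

\section{The monoid \protect\(\Pi\protect\)}\label{PiSec}

\subsection{Frames and moves}

Let \(\N=\{0,1,2,\ldots\}\) and \(K=\{0,1\}^\N\times\{0,1\}^\N\). For
\(\epsilon\in\{0,1\}\), define maps from \(K\) onto halves of \(K\) by
\[
v^\epsilon(\alpha,\beta)=(\epsilon\alpha,\beta),\qquad
h^\epsilon(\alpha,\beta)=(\alpha,\epsilon\beta).
\]
Both \(v^0\) and \(v^1\) commute with \(h^0\) and \(h^1\). We call
\(v\) and \(h\) \emph{directions}, and let \(x\) and \(y\) stand for
directions. A \emph{prefix map} is a composition, possibly empty, of
these four maps. It \emph{involves} \(x\) if \(x^0\) or \(x^1\) is
among the factors. This depends only on the map, which determines the
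prefix added to each coordinate.

Fix a set \(\Omega\). A \emph{frame} of \emph{height} \(n\ge0\) is a
list \(P=(p_0,\ldots,p_n)\) of injections \(K\to\Omega\) with pairwise
disjoint images. There are two kinds of \emph{moves} on \(P\).
\begin{itemize}
\item For \(i\le n\), the \emph{cut} \(x_i\) replaces \(p_i\) by the
two entries \(p_ix^0,\ p_ix^1\).
\item For \(i<n\), the \emph{swap} \(\sigma_i\) exchanges \(p_i\) and
\(p_{i+1}\).
\end{itemize}
We write \(Pw\) for the result of applying a word \(w\) in the moves,
read from left to right. A bijection \(g\) of \(\Omega\) acts by
\(gP=(gp_0,\ldots,gp_n)\), and \(g(Pw)=(gP)w\).

The frames are the vertices of a directed graph, with an edge from
\(P\) to \(Ps\) for each move \(s\) that applies to \(P\). A path may
cross edges in either direction, and is \emph{positive} if it crosses
all of them forward. When its start is understood, we name a positive
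path by the word it spells. Its number of cuts is the difference of
the heights of its ends.

\subsection{Relations among the moves}

Consider the following relations, each listed with an integer \(k\).
\begin{alignat}{3}
x_jy_i&=y_ix_{j+1}, &\qquad&i<j, &\qquad&k=j,\label{R1}\\
\sigma_jx_i&=x_i\sigma_{j+1}, &&i<j, &&k=j+1,\label{R2}\\
\sigma_ix_j&=x_j\sigma_i, &&i+1<j, &&k=j,\label{R3}\\
\sigma_i\sigma_j&=\sigma_j\sigma_i, &&i+1<j, &&k=j+1,\label{R4}\\
\sigma_i^2&=1, && &&k=i+1,\label{R5}\\
\sigma_i\sigma_{i+1}\sigma_i&=\sigma_{i+1}\sigma_i\sigma_{i+1},
  && &&k=i+2,\label{R6}\\
\sigma_ix_i&=x_{i+1}\sigma_i\sigma_{i+1}, && &&k=i+1,\label{R7}\\
v_ih_{i+1}h_i&=h_iv_{i+1}v_i\sigma_{i+1}, && &&k=i.\label{R8}
\end{alignat}
Each non-empty side applies to exactly the frames of height at least
\(k\), and does not touch the entries after \(p_k\). The two sides
give the same frame. In \eqref{R1}--\eqref{R4}, they are two moves on
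different entries, made in the two possible orders. Relations
\eqref{R5} and \eqref{R6} hold for permutations. Both sides of
\eqref{R7} turn consecutive entries \(p,q\) into \(qx^0,qx^1,p\). Both
sides of \eqref{R8} turn an entry \(p\) into
\(pv^0h^0,\ pv^0h^1,\ pv^1h^0,\ pv^1h^1\).

Two positive paths are \emph{equivalent}, written \(w\sim w'\), if one
can be changed to the other by repeatedly replacing a subpath that
spells one side of a relation by the path that spells the other side.
Equivalent paths have the same ends. Multiplying \eqref{R7} and
\eqref{R8} by swaps and using \eqref{R5} gives
\begin{align}
\sigma_ix_{i+1}&\sim x_i\sigma_{i+1}\sigma_i,\label{R9}\\
y_ix_{i+1}x_i&\sim x_iy_{i+1}y_i\sigma_{i+1},\qquad x\ne y.\label{R10}
\end{align}
By \eqref{R2}, \eqref{R3}, \eqref{R7} and \eqref{R9}, any swap
followed by a cut is equivalent to a cut followed by swaps. Hence a
positive path that contains a cut is equivalent to one that begins
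with a cut.

\subsection{Moving a cut to the front}

We can say exactly which cuts can come first. A frame \(Q\)
\emph{divides} a map \(p\colon K\to\Omega\) \emph{in direction \(x\)}
if every prefix map \(e\) for which \(pe\) is an entry of \(Q\)
involves \(x\).

\begin{lemma}\label{Front}
Let \(w\) be a positive path from \(P=(p_0,\ldots,p_n)\) to \(Q\), and
let \(i\le n\). Then \(w\) is equivalent to a path beginning with
\(x_i\) if and only if \(Q\) divides \(p_i\) in direction \(x\).
\end{lemma}

\begin{proof}
Every entry of \(Q\) is \(p_je\) for some \(j\) and some prefix map
\(e\). Both are unique, since the \(p_j\) are injections with disjoint
images. If \(w\sim x_iu\), then \(e\) involves \(x\) whenever \(j=i\).
This proves ``only if.''

For the converse, we induct on the number of cuts in \(w\). The
identity does not involve \(x\), so \(p_i\) is not an entry of \(Q\).
Thus \(w\) contains a cut, and \(w\sim y_ju\) where \(u\) has fewer
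cuts than \(w\). If \(y_j=x_i\), we are done. There are two other
cases.

Suppose \(j\ne i\). Then \(p_i\) is an entry of \(Py_j\), so induction
applies to \(u\) and this entry. Using \eqref{R1}, we get
\[
w\sim y_jx_iu'\sim x_iy_{j+1}u'\quad(j>i),\qquad
w\sim y_jx_{i+1}u'\sim x_iy_ju'\quad(j<i).
\]

Suppose \(j=i\) and \(y\ne x\). Entries \(i\) and \(i+1\) of \(Py_i\)
are \(p_iy^0\) and \(p_iy^1\). The frame \(Q\) divides both in
direction \(x\), since \(y^\epsilon e\) involves \(x\) only if \(e\)
does. Induction gives \(u\sim x_{i+1}u'\), and then
\(u'\sim x_iu''\). So \(w\sim y_ix_{i+1}x_iu''\), and \eqref{R10}
brings \(x_i\) to the front.
\end{proof}

\begin{lemma}\label{SameEnds}
Positive paths \(w\) and \(w'\) with the same ends are equivalent.
\end{lemma}

\begin{proof}
The paths have the same number of cuts, and we induct on this number.
If it is zero, then \(w\) and \(w'\) give the same permutation of the
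\(n+1\) distinct entries of a frame. By Moore's theorem \cite{moore},
the symmetric group on \(n+1\) letters is presented by the adjacent
transpositions \(\sigma_0,\ldots,\sigma_{n-1}\) and the relations
\eqref{R4}--\eqref{R6} among them. By \eqref{R5} this is also a monoid
presentation, so \(w\sim w'\).

Otherwise \(w\sim x_iu\) for some cut \(x_i\). The criterion in Lemma
\ref{Front} depends only on the ends of a path, so \(w'\sim x_iu'\) as
well. By induction \(u\sim u'\).
\end{proof}

\subsection{Closed paths}

Suppose that each edge is labeled by an element of some group. The
label \(\lambda(\gamma)\) of a path \(\gamma\) is the product, from
left to right, of the labels of its edges, inverted for edges that are
crossed backward. The labeling \emph{respects the relations} if the
two sides of each of \eqref{R1}--\eqref{R8} have equal labels when
started at any frame of height at least \(k\). Equivalent paths then
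have equal labels. The next proof is the usual passage to fractions.

\begin{prop}\label{Closed}
Let \(\lambda\) be a labeling that respects the relations.
\begin{enumerate}
\item[(a)] If \(\gamma\) is a path from \(P\) to \(Q\), then there are
positive paths \(a\) from \(P\) and \(b\) from \(Q\), ending at the
same frame, with \(\lambda(\gamma)=\lambda(a)\lambda(b)^{-1}\).
\item[(b)] Every closed path has label \(1\).
\end{enumerate}
\end{prop}

\begin{proof}
Item (a) is clear for an empty path. Suppose that \(a\) and \(b\) work
for \(\gamma\), and add an edge to the start of \(\gamma\). If the
edge is crossed forward, add it to \(a\). This also covers a swap
crossed backward, which by \eqref{R5} has the same ends and label as a
swap crossed forward.

There remains a cut \(x_i\) crossed backward from \(Px_i\) to \(P\).
Let \(t\) be a positive path from the common end of \(a\) and \(b\)
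that cuts every entry of that frame once in direction \(x\). Every
entry of \(Pat\) has the form \(p_jex^\epsilon\), so Lemma \ref{Front}
gives \(at\sim x_iu\). The lengthened path has label
\[
\lambda(x_i)^{-1}\lambda(at)\lambda(bt)^{-1}
=\lambda(u)\lambda(bt)^{-1},
\]
and (a) follows by induction. If \(\gamma\) is closed, then
\(a\sim b\) by Lemma \ref{SameEnds}, which gives (b).
\end{proof}

A reader interested only in \(2V\) can now go to Section \ref{TwoVSec}.

\subsection{A presentation for \protect\(\Pi\protect\)}

Take \(\Omega=\N\times K\), and let \(\iota_j\) identify \(K\) with
\(\{j\}\times K\). Put \(I_n=(\iota_0,\ldots,\iota_n)\). Every word
\(w\) in the moves can be applied to the infinite list
\(I=(\iota_0,\iota_1,\ldots)\), and there is a unique homeomorphism
\([w]\) of \(\Omega\) with \([w]I=Iw\). We have \([w][w']=[ww']\). If
\(x^0K\) is drawn as the left or bottom half of \(K\), then the lists
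\(Iw\) are the numbered patterns of \cite{brin:pres}, and the maps
\([w]\) form the monoid \(\Pi\).

\begin{thm}\label{PiThm}
The generators \(v_i,h_i,\sigma_i\), \(i\in\N\), and the relations
\eqref{R1}--\eqref{R8} form a monoid presentation of \(\Pi\).
\end{thm}

\begin{proof}
We have seen that the relations hold. If \(Iw=Iw'\), then
\(I_nw=I_nw'\) for \(n\) large enough that both words apply to
\(I_n\). Now use Lemma \ref{SameEnds}.
\end{proof}

Brin's list consists of \eqref{R1}--\eqref{R8} and their consequence
\eqref{R9}.

\section{The group \protect\(\widehat{2V}\protect\)}

The homeomorphisms in \(\Pi\) generate the group \(\widehat{2V}\). We
extend the notation \([w]\) to words in the moves and their inverses.

\begin{thm}\label{HatThm}
The generators and relations of Theorem \ref{PiThm} form a group
presentation of \(\widehat{2V}\).
\end{thm}

\begin{proof}
Let \(H\) be the group so presented. We must show that \([w]=1\)
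implies \(w=1\) in \(H\). Label each edge by its move, regarded as an
element of \(H\). This labeling respects the relations.

If a move \(s\) applies to \(I_n\), then \(I_ns=[s]I_{n'}\), where
\(n'\) is \(n\) or \(n+1\). So for each \(g\in\widehat{2V}\), an edge
labeled \(s\) runs from \(gI_n\) to \(g[s]I_{n'}\). For \(n\) large,
we can therefore follow \(w\) letter by letter to get a path labeled
\(w\) from \(I_n\) to some \([w]I_m\). If \([w]=1\), then \(m=n\),
because moves preserve the union of the images of the entries. The
path is closed, and Proposition \ref{Closed} applies.
\end{proof}

\section{The group \protect\(2V\protect\)}\label{TwoVSec}

\subsection{The elements}

Now take \(\Omega=K\). Let \(E_0=(\mathrm{id})\) and
\(E_{n+1}=E_nv_n\). The images of the entries of \(E_n\) cover \(K\),
so a homeomorphism \(g\) of \(K\) is determined by \(gE_n\).

The frames \(E_0w\) are the numbered patterns of one square, and
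\(2V\) consists of the homeomorphisms \(g\) of \(K\) with
\(gE_0w=E_0w'\) for some words \(w\) and \(w'\) in the moves. By
Proposition \ref{Closed}(a) with trivial labels, these are the
homeomorphisms that preserve the component of \(E_0\) in the graph, so
they do form a group.

\subsection{The generators}

For \(i\in\N\), define elements of \(2V\) by
\begin{gather*}
A_iE_{i+2}=E_{i+1}v_i,\qquad B_iE_{i+2}=E_{i+1}h_i,\qquad
C_iE_{i+1}=E_ih_i,\\
\pi_iE_{i+2}=E_{i+2}\sigma_i,\qquad \opi_iE_{i+1}=E_{i+1}\sigma_i.
\end{gather*}
These are Brin's generators, provided that we now draw \(x^0K\) as the
right or top half of \(K\). Our lists are then the reverses of his. At
height \(n\), his \(x_j\) and \(\sigma_j\) are our \(x_{n-j}\) and
\(\sigma_{n-1-j}\), so that his pattern \(v_0^n\) is our \(E_n\).

\subsection{The relations}

Table \ref{Rels} lists the seventeen families of relations of
\cite{brin:pres}. Its rows are numbered to match
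\eqref{R1}--\eqref{R8}.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
1 & X_jY_i=Y_iX_{j+1} & C_jY_i=Y_iC_{j+1} & i<j\\
2 & \pi_jX_i=X_i\pi_{j+1} & \opi_jX_i=X_i\opi_{j+1} & i<j\\
3 & \pi_iX_j=X_j\pi_i & \pi_iC_j=C_j\pi_i & i+1<j\\
4 & \pi_i\pi_j=\pi_j\pi_i & \pi_i\opi_j=\opi_j\pi_i & i+1<j\\
5 & \pi_i^2=1 & \opi_i^{\,2}=1 &\\
6 & \pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1}
  & \pi_i\opi_{i+1}\pi_i=\opi_{i+1}\pi_i\opi_{i+1} &\\
7 & \pi_iX_i=X_{i+1}\pi_i\pi_{i+1} & \opi_iA_i=\pi_i\opi_{i+1} &\\
  & & \opi_iB_i=C_{i+1}\pi_i\opi_{i+1} &\\
8 & A_iB_{i+1}B_i=B_iA_{i+1}A_i\pi_{i+1}
  & C_iA_i=B_iC_{i+2}\pi_{i+1} &
\end{array}
\]
\caption{Brin's relations, with \(X,Y\in\{A,B\}\) and
\(i,j\in\N\).}\label{Rels}
\end{table}

\subsection{The labels}

We label each edge according to its move, and according to whether the
move touches (cuts or swaps) the last entry of the frame.
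\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|ccc}
 & v_i & h_i & \sigma_i\\ \hline
\text{last entry not touched} & A_i & B_i & \pi_i\\
\text{last entry touched} & 1 & C_i & \opi_i
\end{array}
\]
These labels can be read in any group that has elements with these
names.

\begin{lemma}\label{Respect}
The labeling respects the relations if and only if the named elements
satisfy the relations of Table \ref{Rels}.
\end{lemma}

\begin{proof}
Start the two sides of one of \eqref{R1}--\eqref{R8} at a frame of
height \(n\ge k\), and equate their labels. If \(n>k\), then no move
touches the last entry, and we get the left column of the table.

If \(n=k\), then \eqref{R1} and \eqref{R3} with \(x=v\) give trivial
equations, and the other cases of \eqref{R1}--\eqref{R7} give rows
1--7 of the right column letter for letter. For example, \eqref{R7}
gives \(\opi_iA_i=1\cdot\pi_i\opi_{i+1}\) and
\(\opi_iB_i=C_{i+1}\pi_i\opi_{i+1}\). Lastly, \eqref{R8} gives
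\begin{equation}\label{Cross}
1\cdot C_{i+1}B_i=C_i\cdot1\cdot A_i\pi_{i+1}.
\end{equation}
Rows 1 and 5 contain \(C_{i+1}B_i=B_iC_{i+2}\) and \(\pi_{i+1}^2=1\).
Given these, \eqref{Cross} is equivalent to the right entry of row 8.
\end{proof}

\begin{lemma}\label{Edge}
Read the labels in \(2V\), and let \(g\in2V\). An edge from \(gE_n\)
with label \(Z\) ends at \(gZE_{n'}\), where \(n'\) is the height of
its end.
\end{lemma}

\begin{proof}
If \(s\) is the move, then we need \(E_ns=ZE_{n'}\). When \(s\)
touches the last entry, this is the definition of \(E_{n+1}\), \(C_n\)
or \(\opi_{n-1}\). For the least \(n\) at which \(s\) applies without
touching the last entry, it is the definition of \(A_i\), \(B_i\) or
\(\pi_i\). From there it passes from \(n\) to \(n+1\), since
\eqref{R1} or \eqref{R3} gives
\[
E_{n+1}s=E_nv_ns=E_nsv_{n'}=ZE_{n'}v_{n'}=ZE_{n'+1}.\qedhere
\]
\end{proof}

\subsection{The presentation}

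\begin{thm}\label{Main}
The generators \(A_i,B_i,C_i,\pi_i,\opi_i\), \(i\in\N\), and the
relations of Table \ref{Rels} form a presentation of \(2V\).
\end{thm}

\begin{proof}
First read the labels in \(2V\). By Lemma \ref{Edge}, a positive path
\(w\) from \(E_n\) ends at \(\lambda(w)E_m\) for some \(m\), so its
label is determined by its end. As the label of an edge depends only
on the move and the height, the labeling respects the relations. By
Lemma \ref{Respect}, the relations of Table \ref{Rels} hold in \(2V\).
Also, \(gE_0w=E_0w'\) gives \(g\lambda(w)=\lambda(w')\), so the named
elements generate \(2V\).

Now read the labels in the group \(G\) that the table presents. Let
\(g\in2V\) and let \(Z\) be a generator. By Lemma \ref{Edge}, an edge
labeled \(Z\) runs from some \(gE_n\) to \(gZE_{n'}\). Edges labeled
\(1\) join \(gE_0\) to \(gE_n\), and join \(gZE_0\) to \(gZE_{n'}\).
So there is a path labeled \(Z\) from \(gE_0\) to \(gZE_0\).
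Concatenating such paths and their reverses, we get for each word
\(W\) in the generators and their inverses a path labeled \(W\) from
\(E_0\) to \(WE_0\). If \(W=1\) in \(2V\), then the path is closed,
and \(W=1\) in \(G\) by Lemma \ref{Respect} and Proposition
\ref{Closed}.
\end{proof}

\section{Finite presentations}\label{FiniteSec}

The passage to finitely many relations uses the device that is
familiar from Thompson's group \(F\) \cite{cfp}. It is applied family
by family in \cite{brin:pres}. Here one lemma covers all the families.

\subsection{Short relations}

Let \(Z\) range over the five letters \(A,B,C,\pi,\opi\). Rows 1 and 2
of Table \ref{Rels} say that \(Z_jX_i=X_iZ_{j+1}\) for \(j\ge i+1\).
Rows 3 and 4 say that \(\pi_i\) commutes with \(Z_j\) for
\(j\ge i+2\). Among the former are the relations
\begin{equation}\label{Shift}
Z_{j+1}=A_0^{-1}Z_jA_0,\qquad j\ge1.
\end{equation}
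Call a relation of the table \emph{short} if it is not one of
\eqref{Shift}, if \(i\le1\), and if \(j\), when present, has one of
the two least values allowed for that \(i\).

In rows 1--2, \(X_i\) must be \(A_1\), \(B_0\) or \(B_1\), so there
are \(5\cdot3\cdot2=30\) short relations. There are
\(5\cdot2\cdot2=20\) in rows 3--4 and \(10\cdot2=20\) in rows 5--8,
for a total of 70. Of these, \(18+12+10=40\) are in the left column.

\begin{lemma}\label{Short}
Elements of a group that satisfy \eqref{Shift} and the short relations
satisfy all the relations of Table \ref{Rels}. The same is true if we
keep only the letters \(A,B,\pi\) and the left column.
\end{lemma}

\begin{proof}
By \eqref{Shift}, conjugation by \(A_0\) raises every subscript by one
in a relation with \(i\ge1\). Thus rows 5--8 hold for all \(i\), and
rows 1--4 hold for all \(i\) and the two least values of \(j\). In
particular,
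\[
Z_{j+2}=A_j^{-1}Z_{j+1}A_j
\]
for all \(j\ge0\) and all letters \(Z\). By induction on \(j\), an
element that commutes with \(Z_r\) and \(Z_{r+1}\) for every letter
\(Z\) commutes with every \(Z_j\) with \(j\ge r\).

Applying this to \(\pi_i\) with \(r=i+2\) gives rows 3 and 4. By
\eqref{Shift}, the relation \(Z_jX_i=X_iZ_{j+1}\) says that
\(X_iA_0^{-1}\) commutes with \(Z_j\). So applying it to
\(X_iA_0^{-1}\) with \(r=i+1\) gives rows 1 and 2.
\end{proof}

\subsection{A finite presentation for \protect\(\widehat{2V}\protect\)}

For \(Z\ne C\), we use the abbreviations
\begin{equation}\label{DefZ}
Z_j=A_0^{1-j}Z_1A_0^{j-1},\qquad j\ge2,
\end{equation}
which are equivalent to \eqref{Shift} for these letters.

\begin{thm}\label{HatFinite}
Write \(v,h,\sigma\) for \(A,B,\pi\). The six generators
\(v_i,h_i,\sigma_i\) with \(i\le1\) and the 40 short relations of the
left column, read using \eqref{DefZ}, form a presentation of
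\(\widehat{2V}\).
\end{thm}

\begin{proof}
With this change of letters, the left column is
\eqref{R1}--\eqref{R8}. Combine Theorem \ref{HatThm} with Lemma
\ref{Short}.
\end{proof}

\subsection{A finite presentation for \protect\(2V\protect\)}

Row 7 gives \(C_{i+1}=\opi_iB_i\opi_{i+1}\pi_i\) in \(2V\).
Substituting this in \eqref{Cross} gives
\begin{equation}\label{DefC}
C_i=\opi_iB_i\opi_{i+1}\pi_iB_i\pi_{i+1}A_i^{-1},\qquad i\ge0.
\end{equation}

\begin{thm}\label{MainFinite}
The eight generators \(A_i,B_i,\pi_i,\opi_i\) with \(i\le1\) and the
70 short relations, read using \eqref{DefZ} and \eqref{DefC}, form a
presentation of \(2V\).
\end{thm}

\begin{proof}
Let \(H\) be the group so presented. The short relations,
\eqref{DefZ} and \eqref{DefC} hold in \(2V\), so there is a
homomorphism \(H\to2V\) taking each \(Z_i\) to \(Z_i\). In \(H\),
\eqref{Shift} holds for \(Z\ne C\) by \eqref{DefZ}. It then holds for
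\(Z=C\), because all subscripts in \eqref{DefC} are positive when
\(i\ge1\). Lemma \ref{Short} and Theorem \ref{Main} now give an
inverse homomorphism \(2V\to H\).
\end{proof}

These are the 40 and the 70 relations listed in Theorems 4 and 5 of
\cite{brin:pres}, apart from evident misprints in the arXiv version,
such as \(C_1A_1=A_1C_4\) for \(C_3A_1=A_1C_4\).

\section{Higher dimensions}

No proof above uses the fact that there are only two directions. For
the group \(dV\), let \(K\) be a product of \(d\) Cantor sets, call
one of the \(d\) directions \(v\), and impose \eqref{R8} once for each
pair of distinct directions. Section \ref{PiSec} is otherwise
unchanged.

In Section \ref{TwoVSec}, each direction \(x\ne v\) gets its own
letters \(B^x\) and \(C^x\), and \(X\) and \(Y\) range over \(A\) and
the \(B^x\). The only new relations come from \eqref{R8} for two
directions \(x,y\ne v\). Its two readings are
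\[
B^x_iB^y_{i+1}B^y_i=B^y_iB^x_{i+1}B^x_i\pi_{i+1},\qquad
C^x_iC^y_{i+1}B^y_i=C^y_iC^x_{i+1}B^x_i\pi_{i+1},
\]
and we add them to row 8. Section \ref{FiniteSec}, now with \(2d+1\)
letters, gives a presentation of \(dV\) with \(2d+4\) generators and
\[
2(2d+1)(2d-1)+4(2d+1)+2(d^2+d+4)=10d^2+10d+10
\]
relations. These are the numbers found by Hennig and Matucci
\cite{hm}.

\end{document}
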